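# Conic bundles, double planes and numerical Calabi–Yau pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic 0, a general hypersurface of bidegree $(d,2)$ in $\mathbb P^2\times\mathbb P^2$ with $d\ge7$ has no normal proper model whose anticanonical class is pseudo-effective. We prove this theorem of Kollár by computing on surfaces, without the threefold minimal model program or Sarkisov's rigidity theorem. We also give a counterexample to a step of the original proof. Positive characteristic is not covered.

---

A rationally connected variety need not have a Fano model. One may then ask whether it at least has a model, with arbitrary normal singularities, whose anticanonical class is pseudo-effective. Kollár [Kol17] proposed general conic bundles of high degree as counterexamples. We prove the following form of his Theorem 3, together with the variant stated in his abstract.

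**Theorem 1.** *Over a field of characteristic 0, let $X$ be either*

1. *a general hypersurface of bidegree $(d,2)$ in $\mathbb P^2\times\mathbb P^2$ with $d\ge7$, or*
2. *a smooth minimal conic bundle over $\mathbb P^2$ whose branch curve is general of degree at least 19.*

*Then $X$ is not birational to the underlying variety of a numerical Calabi–Yau pair.*

Here "general" refers to a dense Zariski open set of equations.

The argument of [Kol17] passes to a terminal model, runs the minimal model program, applies Sarkisov's theorem [Sar81], and factors a birational map into elementary transformations. We replace all of this by one Zariski decomposition on a blow-up of the plane.

**Remark 2** (What is not proved). Kollár states Theorem 1(1) in characteristic $p>5$ as well. **That case is not proved here.** It cannot be quoted from [Kol17] either. The proof there rests on [Kol17, Thm. 13], which produces a double section with branch curve of degree at most 6, and Example 10 shows that this assertion is false. Branch curves of higher degree have to be excluded too, and our way of doing so needs characteristic 0.

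Several ingredients come from earlier work.

- The computation in Lemma 6 is that of [Kol17, Lem. 9], together with Sarkisov's inequality for $4K+B$. Claim 4.1(c) is the idea of [Kol17, Prop. 18].
- Diller, Ji and Riedl [DJR26] exclude rational double sections for a very general branch curve of degree at least 18. They combine the canonical resolution of a double plane with an inequality of Chen [Che04]. Proposition 9(1) is a variant of their argument for surfaces with $p_g\le1$.
- Lemma 8 extends Chen's inequality to determinantal curves. It uses the vector field method of Clemens, Ein and Voisin, in the logarithmic form of [PR07].
- Orbifold Chern number inequalities are used to bound degrees of curves in [Lan03, Sec. 10]. A degree bound is combined with Chen's inequality to get a Zariski open condition in [XZ26, Sec. 7.4].

The open sets that we construct are defined over $\mathbb Q$. A counterexample to Theorem 1 would descend to a countable field, which embeds in $\mathbb C$. So from now on we work over $\mathbb C$.

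**Definition 3.** An $\mathbb R$-divisor on a normal proper variety $Y$ is *pseudo-effective* if its class modulo algebraic equivalence is a limit of effective classes. A *numerical Calabi–Yau pair* $(Y,\Delta)$ has $\Delta$ pseudo-effective and $K_Y+\Delta$ $\mathbb R$-Cartier and numerically trivial.

Let $Y$ be birational to a conic bundle over $\mathbb P^2$, and let $W\to Y$ be a resolution with $W$ projective. Since $W$ is rationally connected, numerical and $\mathbb R$-linear equivalence agree on it. The space of classes on $Y$ is the quotient of $\operatorname{Pic}(W)_{\mathbb R}$ by the exceptional divisors. In particular, if $(Y,\Delta)$ is a numerical Calabi–Yau pair, then $-K_Y$ is pseudo-effective.

**Definition 4.** A *conic bundle* is a flat proper morphism whose fibres are plane conics, the generic one smooth. The singular fibres lie over the *branch curve*.

Let $\pi:X\to\mathbb P^2$ be a conic bundle with $X$ smooth and with smooth, nonempty branch curve $B$. The lines in the singular fibres form an étale double cover $\tilde B\to B$. We call $X$ *minimal* if $\tilde B$ is geometrically irreducible.

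A *double section* is a prime divisor $D\subset X$ of degree 2 over $\mathbb P^2$. Its *branch curve* is that of the field extension $\mathbb C(D)/\mathbb C(\mathbb P^2)$. We write $p_g(D)$ for the geometric genus of a resolution of $D$.

*Claim 4.1.* Let $X$ be minimal.

- (a) The Picard group of the generic fibre is generated by its canonical class.
- (b) The generic fibre has no point over the completion of $\mathbb C(\mathbb P^2)$ along $B$.
- (c) Let $C$ be the branch curve of a double section, and assume $B\not\subset C$. Then the double plane branched along $C$ agrees with $\tilde B$ over the generic point of $B$. Hence all local intersection numbers $(B\cdot C)_x$ are even.

*Proof.* The two lines of a singular fibre are exchanged by monodromy. So every divisor has even degree on the fibres, which gives (a).

Since $X$ is smooth, a formal or étale local section avoids the nodes of the fibres, and therefore selects one of the two lines. Over the generic point of $B$ the lines are conjugate, which gives (b).

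In (c), the normalized double section is étale over the generic point of $B$, so its fibre there maps to $\tilde B$. Both have degree 2 and $\tilde B$ is irreducible, so they agree. As $\tilde B\to B$ is étale, the equation of $C$ has only zeros of even order on $B$. ∎

**5** (Outline of the proof of Theorem 1). Suppose that a model of $X$ has pseudo-effective anticanonical class. Proposition 7 produces a double section with $p_g\le1$. Its branch curve meets $B$ with even multiplicities, and Proposition 9 shows that it then has bounded degree and violates Chen's inequality. By Lemma 8 this does not happen for general $B$. The two main external results are stated in Paragraphs 11 and 12.

## Surface conic bundles

Let $Z$ be a smooth projective surface and $Z^0\subset Z$ the complement of a finite set. Let $\tau:V\to Z^0$ be a conic bundle with $V$ smooth, and let $B_V\subset Z$ be the closure of its branch curve. Assume that the fibres over points of codimension 1 are integral, and that the Picard group of the generic fibre is generated by its canonical class. Then every divisor class on $V$ can be written uniquely as
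$$D\sim-b_DK_V+\tau^*A_D,\qquad b_D\in\mathbb Z,\quad A_D\in\operatorname{Pic}Z .$$

**Lemma 6.** *Let $P$ be a nef $\mathbb R$-divisor on $Z$.*

1. *If $D$ is mobile and $b_D>0$, then $A_D\cdot P\ge b_D(K_Z+\frac14B_V)\cdot P$.*
2. *If $D$ is prime and $b_D\ge2$, then $A_D\cdot P\ge b_D(K_Z+\frac16B_V)\cdot P$.*
3. *If $D$ is prime and $b_D=1$, with branch curve $R\subset Z$, then $A_D\cdot P\ge(K_Z+\frac12R)\cdot P$.*

*Proof.* By continuity and homogeneity we may assume that $P$ is very ample. Take a general $\ell\in|P|$. The smooth projective surface $S=\tau^{-1}(\ell)$ has $n=B_V\cdot\ell$ singular fibres, each a pair of lines. So $K=K_{S/\ell}$ satisfies $K^2=-n$ and $K\cdot F=-2$, where $F$ is a fibre. With $b=b_D$ we have
$$\Gamma:=D|_S\equiv-bK+\lambda F,\qquad\lambda=(A_D-bK_Z)\cdot\ell .$$

In case (1), $0\le\Gamma^2=4b\lambda-b^2n$, as required.

In the other cases $\Gamma$ is reduced and finite over $\ell$. Let $\rho\ge0$ be the degree of the ramification divisor of its normalization over $\ell$. Adjunction and the Hurwitz formula give
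$$\rho\le\Gamma\cdot(\Gamma+K)=(4b-2)\lambda-b(b-1)n .$$
For $b\ge2$ we have $\frac{b-1}{4b-2}\ge\frac16$, so $\lambda\ge bn/6$. For $b=1$ we get $2\lambda\ge\rho=R\cdot\ell$. ∎

## Threefold conic bundles

**Proposition 7.** *Let $X\to\mathbb P^2$ be a smooth minimal conic bundle with smooth branch curve $B$ of degree $\delta\ge19$. Suppose that $X$ is birational to a normal proper variety $Y$ with $-K_Y$ pseudo-effective. Then $X$ has a double section with $p_g\le1$ whose branch curve does not contain $B$.*

*Proof.* **Step 1: the base.** The map $Y\dashrightarrow\mathbb P^2$ sends only finitely many prime divisors to points. Each of them induces a divisorial valuation of $\mathbb C(\mathbb P^2)$. By Zariski's lemma [KM98, 2.45], there is a sequence of point blow-ups $Z\to\mathbb P^2$ such that no divisor of $Y$ maps to a point of $Z$.

Choose a smooth projective model $W$ with morphisms $p:W\to Y$ and $f:W\to Z$. Below, "exceptional" means $p$-exceptional. Every divisor that $f$ maps to a point is exceptional.

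By Claim 11.1 there is a big $\mathbb R$-divisor $H$ on $W$, a limit of mobile $\mathbb Q$-divisors, with the following property.

> $(*)$ If $M$ is nef, $E$ is exceptional and $H+E-M$ is pseudo-effective, then $H-M$ is pseudo-effective.

If $Y$ is projective, the pull-back of an ample divisor will do. The property is preserved by scaling, so we may assume that $H$ has degree 2 on the generic fibre of $f$.

**Step 2: a conic bundle model.** Let $\xi$ be the generic point of a curve on $Z$, and consider the regular surface obtained from $W$ over $\mathcal O_{Z,\xi}$. Suppose that its closed fibre is reducible. Every component $\Gamma$ has $\Gamma^2<0$. It also has $H\cdot\Gamma\ge0$, because $H$ is a limit of mobile divisors.

On the whole fibre, $K+H$ has degree 0 and $K$ has degree $-2$. Hence some component satisfies
$$(K+H)\cdot\Gamma\le0\qquad\text{and}\qquad K\cdot\Gamma<0 .$$
Indeed, take one with $(K+H)\cdot\Gamma<0$ if possible, and otherwise any one with $K\cdot\Gamma<0$. By Castelnuovo's criterion [Liu02, Sec. 9.3], $\Gamma$ contracts to a regular point. The divisor $K+H$ is the pull-back of its image plus a nonnegative multiple of $\Gamma$.

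Repeat until the fibre is irreducible. By adjunction it is then reduced of arithmetic genus 0, so $-K$ embeds the surface as a conic over $\mathcal O_{Z,\xi}$.

Only finitely many $\xi$ need this treatment. After deleting finitely many points of $Z$, we obtain a birational morphism from $f^{-1}(Z^0)$ to a conic bundle $\tau:V\to Z^0$. By Claim 4.1(a), Lemma 6 applies to $V$.

Write the image of $H$ on $V$ as $-K_V+\tau^*A$. By construction, $K_W+H-f^*A$ is equivalent to a divisor that is effective over $Z^0$. The divisors over $Z\setminus Z^0$ are exceptional. Therefore
$$K_W+H-f^*A+E_1\ \text{ is pseudo-effective for some exceptional }E_1.\tag{7.1}$$

**Step 3: Zariski decomposition.** The curve $B_V$ contains the strict transform $B_Z$ of $B$. Otherwise the fibre over the generic point of $B_Z$ would be a smooth conic, and Tsen's theorem and Hensel's lemma would contradict Claim 4.1(b).

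Since $B$ is smooth, $K_Z+\frac16B_Z$ is the pull-back of $K_{\mathbb P^2}+\frac16B$ plus an effective divisor. It is big because $\delta>18$. Apply Lemma 6(1) to the mobile divisors converging to $H$. It shows that $A-K_Z-\frac14B_V$ is nonnegative on all nef classes, hence pseudo-effective. So $A$ is big, and it has a Zariski decomposition
$$A=P+N,\qquad P\text{ nef and big},\quad N\ge0,\quad P\cdot N=0 .$$

Fix $\epsilon>0$. Since $-K_Y$ is pseudo-effective and $H$ is big, $-K_W+\epsilon H+E_2$ is pseudo-effective for some exceptional $E_2$. Adding (7.1) and $f^*N$, we see that
$$(1+\epsilon)H+E_1+E_2-f^*P$$
is pseudo-effective. By $(*)$ we may drop $E_1+E_2$. Letting $\epsilon\to0$, we find that $H-f^*P$ is pseudo-effective. Its image on $V$ is $-K_V+\tau^*N$, which is therefore a limit of effective classes.

**Step 4: the double section.** Fix an ample Cartier divisor $\ell$ on $Z$. Choose $\eta>0$ so small that $P-\eta\ell$ is pseudo-effective and $\eta<(K_Z+\frac16B_Z)\cdot P$.

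Since $N\cdot P=0$, the linear function $D\mapsto A_D\cdot P-\eta b_D$ takes the value $-\eta$ on $-K_V+\tau^*N$. So there is a prime divisor $D$ on $V$ with
$$A_D\cdot P<\eta\, b_D .$$
It is not the pull-back of a curve, since $P$ is nef. By Lemma 6(2), $b_D=1$, so $D$ gives a double section of $X$. By Lemma 6(3), its branch curve $R\sim2G$ on $Z$ satisfies
$$(K_Z+G)\cdot P<\eta .$$

By the choice of $\eta$, the curve $R$ does not contain $B_Z$. Moreover $|K_Z+G|$ has no moving part, since a nonzero moving part $M$ would be nef and give
$$(K_Z+G)\cdot P\ge M\cdot P\ge\eta\,M\cdot\ell\ge\eta .$$
The canonical sheaf of the normal double cover of $Z$ branched along $R$ pushes forward to $\mathcal O(K_Z)\oplus\mathcal O(K_Z+G)$. Hence $p_g(D)\le h^0(K_Z+G)\le1$. ∎

## Double planes tangent to the branch curve

Let $B$ be a smooth plane curve of degree $\delta$. For an integral plane curve $\Gamma\ne B$, let $g(\Gamma)$ be its geometric genus and $n(\Gamma)$ the number of points of its normalization that lie over $B$.

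**Lemma 8.** *Fix $s\in\{1,3\}$ and positive integers $d,c$, and put $\delta=sd$. Let $Q$ be a general symmetric $s\times s$ matrix of ternary forms of degree $d$. Then $B=(\det Q=0)$ is smooth, and every integral curve $\Gamma\neq B$ of degree at most $c$ satisfies*
$$2g(\Gamma)-2+n(\Gamma)\ge(\delta-4)\deg\Gamma.\tag{8.1}$$

*Proof.* Let $T$ be the vector space of such matrices, and let $\mathcal B\subset\mathbb P^2\times T$ be the universal curve. It is singular only where $Q(x)$ has corank at least 2, a locus of codimension at least 3. So $B$ is smooth for $Q$ in a dense open set $U\subset T$.

We first show that the $\mathcal O(1)$-valued vector fields tangent to $\mathcal B$ span the tangent space at every $(x,Q)\notin\mathcal B$. We use three kinds of fields, multiplying the first two by linear forms in $x$.

- The action of $\mathrm{GL}_3$ on $\mathbb P^2\times T$ preserves $\mathcal B$ and supplies all directions in $\mathbb P^2$.
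- The action $Q\mapsto M^tQM$ of $\mathrm{GL}_s$ gives the vectors $\dot Q=M^tQ+QM$. As $Q(x)$ is invertible, their values $\dot Q(x)$ fill out all symmetric matrices.
- For a symmetric matrix $M(z)$ of forms of degree $d-1$, the field $\dot Q(z)=(x_iz_j-x_jz_i)M(z)$ is linear in $x$ and does not change $Q(x)$. These fields span all $\dot Q$ with $\dot Q(x)=0$.

The pairs $(Q,\Gamma)$ with $\deg\Gamma\le c$ that violate (8.1) form a constructible set defined over $\mathbb Q$. Suppose that it dominates $U$. By generic smoothness there are an étale map $U'\to U$, a smooth projective family of curves $\mathcal C\to U'$, and a morphism $h:\mathcal C\to\mathbb P^2\times U'$ that normalizes a violating curve in each fibre. We may assume that $\Sigma=h^{-1}(\mathcal B)_{\rm red}$ is étale over $U'$.

Choose one of our fields $\theta$ that is transverse to the hypersurface $h(\mathcal C)$ at a general point. On $\mathbb P^2\times U'$ we have $K+\mathcal B\sim\mathcal O(\delta-3)$. Contracting $\theta$ with the corresponding twisted logarithmic volume form gives a logarithmic form of degree $\dim\mathcal C$ with values in $\mathcal O(4-\delta)$. Its pull-back is a nonzero section of
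$$\omega_{\mathcal C}(\Sigma)\otimes h^*\mathcal O(4-\delta).$$
This bundle therefore has nonnegative degree on a general fibre. That is exactly (8.1), a contradiction. ∎

**Proposition 9.** *Let $B$ be a smooth plane curve of degree $\delta\ge15$. Let $C$ be a reduced plane curve of degree $2r>0$, not containing $B$, such that all $(B\cdot C)_x$ are even. Assume that the double plane branched along $C$ has $p_g\le1$. Then*

1. *some component of $C$ violates (8.1), and*
2. *$r\le2\delta^2$.*

*Proof.* Take the canonical resolution [BHPV04, III.7]. At step $i$ one blows up a singular point of the current branch curve, of multiplicity $2k_i+t_i$ with $k_i\ge1$ and $t_i\in\{0,1\}$. The new branch curve is the strict transform plus $t_i$ times the exceptional curve. The process ends with a smooth branch curve $R\sim2G$ on a surface $Z$.

Let $L$ be the class of a line and $E_i$ the total transforms of the exceptional curves. Then
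$$K=K_Z=-3L+\sum E_i,\qquad G=rL-\sum k_iE_i,\qquad B_Z=\delta L-\sum\epsilon_iE_i,$$
with $\epsilon_i\in\{0,1\}$. Riemann–Roch gives $p_g=h^0(K+G)\ge1+\frac12G\cdot(G+K)$. Hence
$$G\cdot(G+K)=r(r-3)-\sum k_i(k_i-1)\le0.\tag{9.1}$$

(1) The curve $R$ is the disjoint union of the normalization of $C$ and $\sum t_i$ smooth rational curves. By (9.1), $R\cdot(R+K)\le-2K\cdot G=6r-2\sum k_i$. Summing over the components $\Gamma$ of $C$, we get
$$\sum_\Gamma\bigl(2g(\Gamma)-2\bigr)\le6r-2\sum(k_i-t_i).\tag{9.2}$$

Let $x\in B\cap C$ have multiplicity $m$ on $C$. The number $(B\cdot C)_x$ is even and at least $m$. So the number of branches of $C$ at $x$ is at most
$$m\le\tfrac12(B\cdot C)_x+\lfloor m/2\rfloor .$$

We claim that $\lfloor m/2\rfloor\le2\sum(k_i-t_i)$, where the sum runs over the blow-ups above $x$. All terms are nonnegative, and the case $m=1$ is trivial. If $m\neq1,3$, the first blow-up already suffices. If $m=3$, the last one does: it has $t_i=0$, since otherwise its exceptional curve would be a component of $R$ meeting the rest of $R$.

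Thus $\sum_\Gamma n(\Gamma)\le\delta r+2\sum(k_i-t_i)$. Adding (9.2),
$$\sum_\Gamma\bigl(2g(\Gamma)-2+n(\Gamma)\bigr)\le(\delta+6)r<(\delta-4)\cdot2r .$$

(2) The smooth curves $B_Z$ and $R$ meet with even multiplicities $c_x$, because $R$ differs from the pull-back of $C$ by twice a divisor. Hence $\sum\frac1{4c_x}\le\frac1{16}B_Z\cdot R$. The divisor $K+\frac12B_Z$ is $\mathbb Q$-effective, so (12.1) applies to $B_Z$ and $R$. Using $-e(\Gamma)=\Gamma\cdot(\Gamma+K)$ for a smooth curve $\Gamma$, it rearranges to
$$5B_Z\cdot G\le8\bigl(3e(Z)-K^2\bigr)+\bigl(10B_Z^2+4K\cdot B_Z\bigr)+\bigl(40G^2+8K\cdot G\bigr).$$

The left side is $5\delta r-5\sum\epsilon_ik_i$. On the right:

- the first term is 32 times the number of blow-ups;
- the second is $10\delta^2-12\delta-6\sum\epsilon_i$;
- by (9.1), the third is at most $-32K\cdot G=96r-32\sum k_i$.

Therefore
$$(5\delta-96)r+\sum\bigl(32(k_i-1)-5\epsilon_ik_i+6\epsilon_i\bigr)\le10\delta^2-12\delta .$$
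Each summand is at least $27(k_i-1)$.

At most two exceptional curves pass through any point, so $k_i\le r+1$. Then (9.1) gives $\sum(k_i-1)\ge\frac{r(r-3)}{r+1}\ge r-4$. We conclude that
$$(5\delta-69)r\le10\delta^2-12\delta+108\le10\delta^2 ,$$
and so $r\le2\delta^2$. ∎

*Proof of Theorem 1.* In case (1), $X$ is given by a general symmetric $3\times3$ matrix of forms of degree $d$. It is a smooth conic bundle with smooth branch curve of degree $\delta=3d\ge21$. By the Lefschetz theorem its Picard number is 2, so $\pi^{-1}(B)$ is irreducible and $X$ is minimal.

Choose $B$ as in Lemma 8 with $c=4\delta^2$, taking $s=3$ in case (1) and $s=1$ in case (2). If $X$ were birational to a numerical Calabi–Yau pair, Proposition 7 and Claim 4.1(c) would give a curve $C$ as in Proposition 9. Some component of $C$ would then have degree at most $4\delta^2$ and violate (8.1), contrary to Lemma 8. ∎

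For very general $X$, Proposition 9(2) and Paragraph 12 are not needed.

## An example where the base must change

Theorem 13 of [Kol17] concerns smooth minimal conic bundles over $\mathbb P^2$ with branch curve of degree at least 19. It asserts that a model with pseudo-effective anticanonical class forces a double section with branch curve of degree at most 6. Its proof invokes Complement 28 of that paper to place the model over the given plane. This is not always possible.

**Example 10.** Let $a(x_0,x_1)$ be a squarefree binary form of degree 8, and let $h,q$ be general ternary forms of degrees 10 and 12. Consider the conic bundle
$$X=\bigl(u^2=av^2+2hvw+qw^2\bigr)\longrightarrow\mathbb P^2 .$$
Its branch curve $B$ has equation $\varphi=h^2-aq$, of degree 20. It is smooth by Bertini's theorem, since $d\varphi=-q\,da\ne0$ at the points $a=h=0$. So $X$ is smooth, and $\tilde B$ is obtained by adjoining $\sqrt a$.

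Let $a'$ be a nonzero form of even degree at most 6. Then $aa'$ is not a square on $B$. Otherwise, by projective normality of $B$, it would be congruent modulo $\varphi$ to the square of a form. Since $\deg aa'<20$, it would equal that square, which is impossible because $a$ is squarefree of degree 8.

Taking $a'=1$ shows that $X$ is minimal. By Claim 4.1(c), $X$ has no double section with branch curve of degree at most 6.

On the other hand, with $v'=av+hw$ the generic fibre becomes
$$v'^2=au^2+\varphi w^2 .$$
Choose a birational map $\mathbb P^2\dashrightarrow\mathbb F_2$ that carries the pencil $(x_0:x_1)$ to the ruling. Let $F$ be a fibre and $\sigma$ the negative section. Modulo squares, $a$ and $\varphi$ become sections of line bundles on $\mathbb F_2$ with reduced zero divisors, that of $a$ being 8 fibres. The displayed equation now defines a normal conic bundle $\tau:Y\to\mathbb F_2$ birational to $X$. By adjunction,
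$$-K_Y\sim(w=0)+\tau^*(-K_{\mathbb F_2}-4F)\sim(w=0)+2\tau^*\sigma ,$$
which is effective.

The same equations work in odd characteristic. The curve $B$ is special, so the example contradicts only the intermediate statement and not [Kol17, Thm. 3].

## Two quoted results

**11** (Nakayama's decomposition). We use the following facts from [Nak04, III.1]. A pseudo-effective $\mathbb R$-divisor $D$ on a smooth projective variety has a negative part $N_\sigma(D)\ge0$.

- It depends only on the numerical class, is subadditive, and vanishes for nef $D$.
- The difference $D-N_\sigma(D)$ is pseudo-effective, and it is big if $D$ is.
- For a big Cartier divisor $D$, it is the limit of $\frac1m\operatorname{Fix}|mD|$.

We also use [Nak04, III.5.10]; see [Fuj21] for an algebraic proof. Let $p:W\to Y$ be a birational morphism from a smooth projective variety to a normal proper one, and let $D$ be a divisor on $W$. Then there is an effective exceptional divisor $E_0$ such that $p_*\mathcal O_W(m(D+E_0))$ is reflexive for all $m\ge1$.

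*Claim 11.1.* There is a big $\mathbb R$-divisor $H$ on $W$ that is a limit of mobile $\mathbb Q$-divisors and satisfies $(*)$.

*Proof.* Take $D$ ample, and set $H_1=D+E_0$ and $H=H_1-N_\sigma(H_1)$. Then $H$ is big and a limit of mobile $\mathbb Q$-divisors.

In $(*)$ we may enlarge $E$ to be effective and integral. By reflexivity, $mH_1$ and $m(H_1+E)$ have the same sections. Since $M$ is nef, it follows that
$$N_\sigma(H_1)+E=N_\sigma(H_1+E)\le N_\sigma(H_1+E-M).$$
Hence $H-M=(H_1+E-M)-(N_\sigma(H_1)+E)$ is pseudo-effective. ∎

**12** (The orbifold Bogomolov–Miyaoka–Yau inequality). Let $B_1,B_2$ be smooth, possibly disconnected curves on a smooth complex projective surface $Z$. Assume that they have no common component and meet at points $x$ with multiplicities $c_x$. If a multiple of $K_Z+\frac12(B_1+B_2)$ is effective, then
$$\bigl(K_Z+\tfrac12B_1+\tfrac12B_2\bigr)^2\le3\Bigl(e(Z)-\tfrac12e(B_1)-\tfrac12e(B_2)+\sum_x\frac1{4c_x}\Bigr),\tag{12.1}$$
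where $e$ is the topological Euler number.

This is a special case of [Lan03, Thm. 0.1]. Near $x$, the pair $(Z,\frac12B_1+\frac12B_2)$ is the quotient of $\mathbb C^2$ by the dihedral reflection group of order $4c_x$. So it is log canonical, with local orbifold Euler number $1/(4c_x)$.
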